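\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\BSS}{\mathcal{BSS}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\OP}{O_{\mathbb P}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Minimax theory for Brownian semi-stationary processes with arbitrary intermittency and application to turbulent cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax rate for estimating the smoothness parameter of a Brownian semi-stationary ($\BSS$) process from $n$ high frequency observations, with no regularity imposed on the intermittency. Over all adapted intermittency processes subject only to moment bounds, the rate is exactly $n^{-1/2}(\log n/\log\log n)^{3/2}$. It is the same over every H\"older class of order $\gamma<1/2$, and it is $n^{-1/2}$ for $\gamma\ge1/2$. The rate for the integrated intermittency is larger by the factor $\log n$. For $\gamma<1/2$ the usual change-of-frequency estimator only has the worst case rate $n^{-\gamma}$; the optimal estimator combines quadratic variations at a growing number of frequencies. We then allow the intermittency to be a singular multifractal measure, as in cascade theories of turbulence, and show that the rate $n^{-1/2+\varepsilon}$ remains attainable for every $\varepsilon>0$.
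\end{abstract}

\section{Introduction}

The subject of this paper is the best possible accuracy of statistical inference for \emph{Brownian semi-stationary} ($\BSS$) processes. Leaving drift aside, these are the moving averages
\begin{equation}\label{X}
X_t=\int_{-\infty}^t g(t-s)\sigma_s\,W(ds),
\end{equation}
proposed in \cite{BS09} to describe the velocity in a turbulent flow. Here $W$ is a white noise, the deterministic weight function $g$ behaves like $x^\alpha$ near $0$, and the adapted process $\sigma$ is the \emph{intermittency}. The \emph{smoothness parameter} $\alpha$ governs the roughness of the paths, and Kolmogorov's $5/3$-law predicts $\alpha=-1/6$. The integrated intermittency $S=\int_0^1\sigma_s^2ds$ represents the accumulated energy dissipation.

Both quantities are usually estimated from power variations of $X_0,X_{1/n},\dots,X_1$, whose limit theory is due to Barndorff-Nielsen, Corcuera and Podolskij \cite{BCP11,BCP13}. Our starting point is the work of Corcuera, Hedevang, Pakkanen and Podolskij \cite{CHPP}, who estimate $\alpha$ by comparing power variations at two frequencies. The central limit theorems in these papers, and in \cite{Ben}, require $\sigma$ to be H\"older continuous of an order $\gamma>1/2$. This is at odds with the phenomenon that $\sigma$ is meant to model. Since \cite{K62}, turbulent dissipation has been described by multiplicative cascades, which in the limit are not even functions. The dependence of the estimates on the power, found in the wind data of \cite{CHPP}, is what such a description predicts. So one would like to know how well $\alpha$ can be estimated when the intermittency is irregular, and how much of the existing theory depends on its smoothness.

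Optimal rates are known in Gaussian models with stationary increments \cite{LR,BF}. Rougher volatility has been treated in related models when it has a specific structure; see \cite{Ch,CDM}. The pathwise estimator of \cite{CD} needs no probabilistic model, but its general error bound is only logarithmic. For cascades and multifractal random walks, ratio estimators converge at polynomial rates that deteriorate as the intermittency grows \cite{OW,LS}. The minimax theory of \cite{CHLRS} concerns a different problem, namely the roughness of the volatility itself. To our knowledge no optimal rate has been available for \eqref{X} without regularity of $\sigma$.

Our main result, Theorem \ref{main}, gives this rate. If $\sigma$ ranges over all adapted processes that satisfy moment bounds and a H\"older condition of order $\gamma\in[0,1]$, which is void for $\gamma=0$, then the minimax rate for $\alpha$ is
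\begin{equation}\label{rate}
r_n(\gamma)=\begin{cases} n^{-1/2}\Big(\dfrac{\log n}{\log\log n}\Big)^{3/2}, & 0\le\gamma<1/2,\\[2mm] n^{-1/2}, & 1/2\le\gamma\le1,\end{cases}
\end{equation}
and the minimax rate for $S$ is $r_n(\gamma)\log n$. Thus $1/2$ is the exact threshold for the parametric rate, yet giving up all regularity costs only a logarithmic factor. The process $\sigma$ may depend on $W$ in any adapted way. Our second result, Theorem \ref{multi}, replaces $\sigma_s^2ds$ by a singular random measure such as a log-normal cascade, and shows that the exponent $1/2$ survives there too.

The obstacle is a resonance between $\sigma$ and the sampling grid. It biases the quadratic variation by an infinite series of aliasing terms with unknown coefficients. We cancel these terms by extrapolation over about $\log n/\log\log n$ frequencies. Conversely, we construct a resonant intermittency that imitates a change of $\alpha$. Several ingredients have precedents. Ratios of quadratic variations of higher order differences go back to \cite{IL}. Removing bias through an expansion is familiar from long memory estimation \cite{AG}, where an analytic nuisance function is known to cost a logarithmic factor \cite{IMS}. Polynomial approximation and moment matching were used for lower bounds in \cite{LNS}, and normalization by local variations appears, in another form, in \cite{CD}.

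Section \ref{sec2} contains the assumptions and the expansion of the quadratic variation. The minimax theorem is stated in Section \ref{sec3}, and the optimal estimators are constructed and analysed in Section \ref{sec4}. Section \ref{sec5} treats cascades. The lower bound and the theorem on cascades are proved in the appendices.

\section{Definitions and first properties of the quadratic variation}\label{sec2}

We work on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in\R},\PP)$ with an adapted white noise $W$ whose restriction to $[t,\infty)$ is independent of $\mathcal F_t$. The observations are $X_{i/n}$, $0\le i\le n$. For integers $k,v\ge1$, the $k$-th order differences at frequency $v/n$ and the quadratic variation are
\[
\Delta_{i,k}^vX=\sum_{q=0}^k(-1)^q\binom kq X_{(i-qv)/n},\qquad V(v)=\sum_{i=2v}^n(\Delta_{i,2}^vX)^2 .
\]
Throughout, $H=\alpha+1/2$ and $a=\alpha+1$. We put $g(x)=x_+^\alpha=0$ for $x\le0$ and
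\[
g_i(s)=\sum_{q=0}^k(-1)^q\binom kq g\Big(\frac{i-qv}n-s\Big),\qquad h_v(x)=\sum_{q=0}^k(-1)^q\binom kq(x-qv)_+^\alpha .
\]
Then $\Delta_{i,k}^vX=\int g_i\sigma\,dW$. The counterpart of $g_i$ for the pure power kernel is $g_i^0(s)=n^{-\alpha}h_v(i-ns)$. Note that $h_v(x)=v^\alpha h_1(x/v)$, and $h_1(x)=O(x^{\alpha-k})$ as $x\to\infty$. For integers $0\le r\le 2k-2$ and $u\in(0,1)$ let
\[
\Phi_{v,r}(u)=\sum_{l\ge0}(l+u)^rh_v(l+u)^2,\qquad \tau_r=\int_0^\infty x^rh_1(x)^2dx .
\]
Unless stated otherwise $k=2$, and then we write $\Phi_v=\Phi_{v,0}$ and $\tau=\tau(\alpha)=\tau_0$. The norm of $L^p(\PP)$ is $\|\cdot\|_p$, and norms of functions are written $\|\cdot\|_{L^p}$.

\subsection{Main assumptions}

Fix $K\ge2$ and a compact set $\A\subset(-\frac12,0)\cup(0,\frac12)$ with nonempty interior.

\medskip\noindent
(A1): We have $\alpha\in\A$ and $g\in L^2(\R^+)\cap C^2((0,\infty))$, and $\bar g(x)=g(x)-x^\alpha$ satisfies
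\[
|\bar g(x)|+x^2|\bar g''(x)|\le Kx^{\alpha+1/2},\qquad x>0 .
\]

\noindent
(A2-$\gamma$): The process $\sigma$ is progressively measurable, $\sup_s\|\sigma_s\|_4\le K$ and $\E[S^{-1}]\le K$. If $\gamma>0$, then also $\|\sigma_t-\sigma_s\|_4\le K|t-s|^\gamma$ for $s,t\in[0,1]$.

\medskip
Let $\cP_\gamma$ be the class of all models \eqref{X} that satisfy (A1) and (A2-$\gamma$). The gamma kernel $x^\alpha e^{-\lambda x}$ satisfies (A1) if $K\ge C\sqrt\lambda$, where $C$ is an absolute constant. The bound on $\E[S^{-1}]$ only serves to exclude a vanishing signal.

Constants, including those implied by $\lesssim$ and $\asymp$, depend only on the class of models and on fixed tuning parameters. The notation $Y_n=\OP(y_n)$ means that $Y_n/y_n$ is asymptotically tight \emph{uniformly over the class}. We always take $n$ sufficiently large.

\subsection{What does the quadratic variation measure?}

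Fold the squared intermittency onto one sampling interval:
\[
\bar\sigma_n^2(u)=\frac1n\sum_{j=1}^n\sigma^2_{(j-u)/n},\qquad u\in(0,1).
\]
Then $\int_0^1\bar\sigma_n^2=S$ and $\E\|\bar\sigma^2_n\|_{L^2}^2\le K^4$.

\begin{lem}\label{fold}
In the class $\cP_0$ we have, for $1\le v\le n/4$,
\[
n^{2\alpha}V(v)=\int_0^1\Phi_v(u)\bar\sigma_n^2(u)\,du+\epsilon(v),\qquad\|\epsilon(v)\|_2\lesssim v^{2H}\sqrt{v/n}.
\]
\end{lem}

\begin{proof}
Put $\delta=v/n$, so that $\|g_i^0\|_{L^2}^2=\tau\delta^{2H}$. Use the bound on $\bar g$ where $i/n-s\le4\delta$, and the bound on $\bar g''$ elsewhere. This gives
\begin{equation}\label{kernel}
\|g_i-g_i^0\|_{L^2}^2\lesssim\int_0^{4\delta}x^{2\alpha+1}dx+\delta^4\int_{2\delta}^\infty x^{2\alpha-3}dx\lesssim\delta^{2H+1}.
\end{equation}
For deterministic $f$, the Burkholder and Minkowski inequalities give $\|\int f\sigma\,dW\|_4\lesssim\|f\|_{L^2}$. With $Y_i=\int g_i^0\sigma\,dW$ it follows that $\|V(v)-\sum_iY_i^2\|_2\lesssim n\delta^{2H+1/2}$.

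Let $\mathcal K(s,t)=\sum_ig_i^0(s)g_i^0(t)$. By It\^o's formula,
\[
\sum_iY_i^2=\int\mathcal K(s,s)\sigma_s^2ds+2\int\Big(\int_{-\infty}^s\mathcal K(s,t)\sigma_tW(dt)\Big)\sigma_sW(ds).
\]
By the Cauchy--Schwarz inequality and the same fourth moment bound, the last term has second moment $\lesssim\iint\mathcal K^2=\sum_{i,j}\langle g_i^0,g_j^0\rangle^2$. Moreover,
\[
\langle g_i^0,g_j^0\rangle^2\le\tau\delta^{4H}\int_{|i-j|/v}^\infty h_1^2\lesssim\delta^{4H}(1+|i-j|/v)^{-2}.
\]
So this second moment is $\lesssim nv\delta^{4H}=(n\delta^{2H+1/2})^2$.

Finally, substituting $s=(j-u)/n$ and $l=i-j$,
\[
n^{2\alpha}\int\mathcal K(s,s)\sigma_s^2ds=\frac1n\sum_{l\ge0}\ \sum_{j=2v-l}^{n-l}\int_0^1h_v(l+u)^2\sigma^2_{(j-u)/n}du .
\]
Replacing the range of $j$ by $\{1,\dots,n\}$ changes at most $2l+2v$ terms. The resulting error has $L^2(\PP)$-norm $\lesssim n^{-1}\int(x+v)h_v(x)^2dx\lesssim v^{2H}v/n$.
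\end{proof}

\subsection{The aliasing terms}

If $\sigma$ is irregular, $\bar\sigma_n^2$ need not be close to a constant, and the shape of $\Phi_v$ matters. Write $\hat\Phi(m)=\int_0^1\Phi(u)e^{2\pi\ii mu}du$ and $\zeta_m=-2\pi\ii m$. All complex powers are principal. For $\beta\in\A$ and real $y\ne0$ define
\[
\Lambda_\beta(y)=\int_0^\infty t^\beta e^{-t}\Big\{2\Big(2+\frac{\ii t}{2\pi y}\Big)^\beta-8\Big(1+\frac{\ii t}{2\pi y}\Big)^\beta\Big\}dt .
\]
This function is bounded and Lipschitz in $\beta$, uniformly in $|y|\ge1$, and $\Lambda_\beta(-y)=\overline{\Lambda_\beta(y)}$. Put
\[
\chi_r=\binom\beta r\Gamma(\beta+1+r)\Big(\frac{\ii}{2\pi}\Big)^r(2^{1+\beta-r}-8).
\]
For real $w$ and integers $j,s\ge1$ we have $|j+\ii w|^{\beta-s}\le1$. Taylor's formula and the bound $|\binom\beta r|\ge|\beta|4^{-r}$ therefore give a constant $C=C(\A)$ with
\begin{equation}\label{taylor}
\Big|\Lambda_\beta(y)-\sum_{r<s}\chi_ry^{-r}\Big|\le\Big(\frac{Cs}{|y|}\Big)^s,\qquad|\chi_s|\ge\Big(\frac sC\Big)^s,\qquad s\ge1 .
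\end{equation}

\begin{lem}\label{alias}
(i) For $k=2$ we have $\hat\Phi_v(0)=\tau v^{2H}$ and
\begin{equation}\label{fourier}
\hat\Phi_v(m)=6\Gamma(2H)\zeta_m^{-2H}+\zeta_m^{-a}v^\alpha\Lambda_\alpha(mv),\qquad m\ne0 .
\end{equation}
Furthermore, $\|\Phi_v-\tau v^{2H}\|_{L^1}\lesssim1+v^\alpha$.

(ii) Let $k\ge2$, $0\le r\le 2k-2$, and let $P>r$ be an integer. There are functions $A_{r,z}$, not depending on $v$, such that $\|A_{r,z}\|_{L^1}\lesssim1$ and
\[
\Big\|\Phi_{v,r}-\tau_rv^{2H+r}-\sum_zA_{r,z}v^z\Big\|_{L^1}\lesssim v^{-P}.
\]
Here $z$ runs through $0,\dots,P-1$ and $\alpha-P,\dots,\alpha+P-1$.
\end{lem}

\begin{proof}
We have $\hat\Phi_{v,r}(m)=\int_0^\infty x^rh_v(x)^2e^{2\pi\ii mx}dx$, which equals $\tau_rv^{2H+r}$ for $m=0$. For $m\ne0$, insert a factor $e^{-\eta x}$ and expand the square. Shift the term with indices $q,q'$ by the integer $(q\vee q')v$, rotate the contour to the ray $x=t/(\eta+\zeta_m)$, and let $\eta\downarrow0$. The result is
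\[
\hat\Phi_{v,r}(m)=\sum_{q,q'}(-1)^{q+q'}\binom kq\binom k{q'}\zeta_m^{-a}\int_0^\infty t^\alpha e^{-t}\Big((q\vee q')v+\frac t{\zeta_m}\Big)^r\Big(|q-q'|v+\frac t{\zeta_m}\Big)^\alpha dt .
\]
For $k=2$ and $r=0$ this is \eqref{fourier}.

A term with $q=q'$ is a linear combination of $v^{r-s}\Gamma(2H+s)\zeta_m^{-2H-s}$, $0\le s\le r$. By Hurwitz's formula, for $b>0$ the numbers $\Gamma(b)\zeta_m^{-b}$, $m\neq0$, are the Fourier coefficients of the Hurwitz zeta function $u\mapsto\zeta(1-b,u)$, which is integrable with mean zero.

In a term with $q\ne q'$, take out the factor $v^{\alpha+r}$ and expand in powers of the imaginary number $t/(\zeta_mv)$ up to order $r+P$. This gives multiples of $\zeta_m^{-a-s}v^{\alpha+r-s}$, $0\le s\le r+P$, and a remainder $O(|m|^{-a}v^{\alpha-P-1})$. All these sequences are square summable in $m$, because $a>1/2$. Parseval's identity now yields (ii), and likewise the bound in (i).
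\end{proof}

The first term in \eqref{fourier} does not depend on $v$. We remove it by passing to
\[
D(v)=V(2v)-V(v).
\]
The function $\Phi_{2v}-\Phi_v$ lies in $L^2$, so Lemma \ref{fold} and Parseval's identity give, for $v\le n/8$,
\begin{equation}\label{D}
n^{2\alpha}D(v)=\tau(2^{2H}-1)S\,v^{2H}+v^\alpha\sum_{m\ne0}b_m\Lambda_\alpha(mv)+\epsilon'(v),\qquad\|\epsilon'(v)\|_2\lesssim v^{2H}\sqrt{v/n}.
\end{equation}
Explicitly, let $b'_m=\zeta_m^{-a}\int_0^1\bar\sigma_n^2(u)e^{-2\pi\ii mu}du$. Then $b_m=2^\alpha b'_{m/2}1_{\{m\text{ even}\}}-b'_m$. These coefficients do not depend on $v$, and
\begin{equation}\label{bm}
\sum_{m\ne0}|b_m|\lesssim\|\bar\sigma_n^2\|_{L^2}=\OP(1).
\end{equation}

\section{Minimax theory}\label{sec3}

Recall the rate $r_n(\gamma)$ from \eqref{rate}.

\begin{theo}\label{main}
Let $\gamma\in[0,1]$.

(i) There are estimators $\hat\alpha_n$ and $\hat S_n$ such that, uniformly over $\cP_\gamma$,
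\[
\hat\alpha_n-\alpha=\OP\big(r_n(\gamma)\big),\qquad\hat S_n-S=\OP\big(r_n(\gamma)\log n\big).
\]
They do not depend on $K$, and the same pair serves for all $\gamma<1/2$.

(ii) There is $c>0$ such that
\begin{align*}
\liminf_{n\to\infty}\ \inf_{T_n}\ \sup_{\cP_\gamma}\ \PP\big(|T_n-\alpha|\ge c\,r_n(\gamma)\big)&\ge1/4,\\
\liminf_{n\to\infty}\ \inf_{T_n}\ \sup_{\cP_\gamma}\ \PP\big(|T_n-S|\ge c\,r_n(\gamma)\log n\big)&\ge1/4,
\end{align*}
where the infima run over all measurable functions of $X_0,X_{1/n},\dots,X_1$.
\end{theo}

Part (i) is proved in Section \ref{sec4} and part (ii) in Appendix \ref{appA}.

\begin{rem}
The lower bound only uses gamma kernels with a fixed, known $\lambda$, and deterministic periodic functions $\sigma$ that tend to $1$ in the $\gamma$-H\"older norm. It holds locally at every interior point of $\A$. Hence randomness of $\sigma$, dependence on $W$, jumps of $\sigma$ and ignorance of $g$ cause no further loss in the rate. \qed
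\end{rem}

\begin{rem}
The rates do not change in the region $\alpha\in[\frac14,\frac12)$, for which slower estimators with gaps were introduced in \cite{CHPP}. For the gamma kernel, the bias of order $n^{2\alpha-1}$ that motivates them comes from the quadratic term of the variogram, and this term cancels in second order differences. There is no conflict with the lower bounds of \cite{LR}, which allow more general remainders in the variogram than (A1) does. \qed
\end{rem}

\section{Estimation of the smoothness parameter}\label{sec4}

For $x>0$ let $\psi(x)$ be the smallest of the points of $\A$ nearest to $\frac12\log_2x-\frac12$. Give $\psi$ any fixed value in $\A$ when its argument is nonpositive or undefined. Since $\A$ is bounded,
\begin{equation}\label{psi}
\Big|\psi\Big(\frac{2^{2H}+e_1}{1+e_0}\Big)-\alpha\Big|\lesssim|e_0|+|e_1|\qquad\text{for all }e_0,e_1\in\R .
\end{equation}
Apart from the projection onto $\A$, the change-of-frequency estimator of \cite{CHPP} with power $2$ is $\tilde\alpha(1)$, where
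\[
\tilde\alpha(v)=\psi\big(V(2v)/V(v)\big).
\]
We shall use $\beta_0=\tilde\alpha(\lfloor\sqrt n\rfloor)$ as a pilot estimator.

\begin{prop}\label{cof}
Over $\cP_0$ we have $\beta_0-\alpha=\OP(n^{-c})$ for some $c>0$. Over $\cP_\gamma$ we have $\tilde\alpha(1)-\alpha=\OP(n^{-\gamma}+n^{-1/2})$. Moreover, Theorem \ref{main}(i) holds for $\gamma\ge1/2$.
\end{prop}

\begin{proof}
Lemmas \ref{fold} and \ref{alias}(i) give
\[
\E\big|n^{2\alpha}v^{-2H}V(v)-\tau S\big|\lesssim v^{-2H}+v^{-a}+\sqrt{v/n}.
\]
In $\cP_\gamma$ we have $\|\bar\sigma_n^2(u)-S\|_2\lesssim n^{-\gamma}$, so for $v=1,2$ the left side is also $\lesssim n^{-\gamma}+n^{-1/2}$. The first two claims follow from \eqref{psi} and $S^{-1}=\OP(1)$. For the third, take $\hat\alpha_n=\tilde\alpha(1)$ and $\hat S_n=n^{2\hat\alpha_n}V(1)/\tau(\hat\alpha_n)$, and note that $\tau(\cdot)$ is smooth and positive.
\end{proof}

\begin{rem}
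For $\gamma<1/2$ the rate $n^{-\gamma}$ of $\tilde\alpha(1)$ is sharp. Since $2H\ne a$, formula \eqref{fourier} shows that the $m$-th Fourier coefficient of $\Phi_2-2^{2H}\Phi_1$ is nonzero for large $m$. Fix such an $m$ and take $\sigma_s^2=1+cn^{-\gamma}\cos(2\pi mns+\phi)$, with $c$ small and a suitable phase $\phi$. By Lemma \ref{fold}, the error at interior points of $\A$ then has exact order $n^{-\gamma}$. In particular, $\tilde\alpha(1)$ is not uniformly consistent over $\cP_0$. \qed
\end{rem}

To do better we cancel the series in \eqref{D}. Let $L\ge4$ be a fixed integer and put
\[
N=\Big\lceil\frac{7\log n}{\log\log n}\Big\rceil,\quad N_0=\lceil N/3\rceil,\quad\ell=LN^3,\quad v_0=2\ell,\quad v_j=\lfloor\ell/j^2\rfloor\quad(1\le j\le N).
\]
These frequencies are distinct and at least $LN$. Define
\[
\pi_j=\prod_{0\le l\le N,\ l\ne j}\frac{v_j}{v_j-v_l},\qquad d_j=\frac{\ell\,\pi_j}{v_j},\qquad0\le j\le N .
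\]
For $\beta\in\A$ let $c(\beta)$ be the orthogonal projection of $d$ onto the subspace of all $c\in\R^{N+1}$ such that
\begin{equation}\label{constraints}
\sum_jc_jv_j^{-r}=0\quad(0\le r<N_0),\qquad\sum_jc_j\Lambda_\beta(mv_j)=0\quad(m\in\Z,\ 1\le|m|\le\sqrt N).
\end{equation}

\begin{lem}\label{weights}
If $L$ is large enough, depending only on $\A$, then for large $n$ and all $\beta\in\A$:

(i) $|d_j|\le2$ and $|c_j(\beta)-d_j|\le2^{-N}$ for all $j$;

(ii) $|\sum_jc_j(\beta)\Lambda_\beta(mv_j)|\le1/n$ for all integers $m\ne0$;

(iii) $\sum_jc_j(\beta)v_j^b\gtrsim\ell^b$ for all $b\in[\frac14,2]$.
\end{lem}

\begin{proof}
In this proof $C$ does not depend on $L$.

\emph{Size of $d$.} Let $1\le j,l\le N$ with $j\ne l$. The reciprocal of the gap $|\ell/j^2-\ell/l^2|$ is at most $j^2l/\ell\le j^2/(LN^2)\le1/4$, and rounding changes the gap by less than $1$. Hence
\[
\prod_{1\le l\le N,\ l\ne j}\frac{v_j}{|v_j-v_l|}\le e^{2j^2/(LN)}\prod_{1\le l\le N,\ l\ne j}\frac{l^2}{|l^2-j^2|}=e^{2j^2/(LN)}\frac{2\,(N!)^2}{(N-j)!\,(N+j)!}\le2,
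\]
because $(N!)^2/((N-j)!(N+j)!)\le e^{-j^2/(2N)}$. The factor with $l=0$ is at most $v_j/\ell$ in absolute value. Also $0<\pi_0\le\prod_{l\ge1}(1-\frac1{2l^2})^{-1}<3$. So $|d_j|\le2$ and $|\pi_j|\le3$ for all $j$.

\emph{Interpolation.} The Lagrange polynomials for the nodes $1/v_j$ are $\pi_j\prod_{l\ne j}(1-v_lx)$. Let $e_j^{(r)}$ be the coefficient of $x^r$ in the $j$-th of them. Then
\[
\sum_je_j^{(r)}v_j^{-s}=1_{\{r=s\}},\qquad0\le r,s\le N .
\]
Since $e^{(0)}_j=\pi_j$, we obtain $\sum_jd_jv_j^{-s}=0$ for $0\le s<N$. By \eqref{taylor} and $v_j\ge LN$,
\begin{equation}\label{res1}
\Big|\sum_jd_j\Lambda_\beta(mv_j)\Big|\le(C/L)^N|m|^{-N}.
\end{equation}
On the circle $|x|=1/(LN)$ the Lagrange polynomials are bounded by $3(1+2N^2)\prod_{l\ge1}(1+N^2/l^2)\le C^N$. Thus $|e_j^{(r)}|\le C^N(LN)^r$. For $N_0\le r\le N/2$ put $f^{(r)}=e^{(r)}/\chi_r$. Then \eqref{taylor} yields
\begin{equation}\label{res2}
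\sum_j|f_j^{(r)}|\le C^NL^{N/2},\qquad\Big|\sum_jf_j^{(r)}\Lambda_\beta(mv_j)-m^{-r}\Big|\le(C/\sqrt L)^N|m|^{-N}.
\end{equation}

\emph{Correction of $d$.} Let $m_0=\lfloor\sqrt N\rfloor$. We look for complex numbers $t_r$, $N_0\le r<N_0+2m_0$, such that $d-\sum_rt_rf^{(r)}$ satisfies \eqref{constraints}. The first group of constraints holds automatically. The second is a system of $2m_0$ linear equations. Multiply the $m$-th equation by $m^{N_0}$. By \eqref{res1} and \eqref{res2}, the right side is then bounded by $(C/L)^N$, and the matrix differs entrywise by at most $(C/\sqrt L)^N$ from the Vandermonde matrix with nodes $1/m$, $1\le|m|\le m_0$.

These nodes lie in $[-1,1]$ and are at least $m_0^{-2}$ apart. By Lagrange's formula, the entries of the inverse Vandermonde matrix are at most $(2m_0^2)^{2m_0}=e^{o(N)}$. For large $L$ the system is therefore solvable, with $|t_r|\le(C/L)^N$ after enlarging $C$. By \eqref{res2} the correction has $\ell^1$-norm at most $(C/\sqrt L)^N\le2^{-N}$. The constraints are invariant under complex conjugation, so we may take its real part. This proves (i).

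For (ii) only $|m|>\sqrt N$ has to be considered. By \eqref{taylor} with $s=N_0$ and \eqref{constraints}, the sum is at most
\[
3(N+1)\Big(\frac C{L|m|}\Big)^{N_0}\le3(N+1)N^{-N/6}=n^{-7/6+o(1)}.
\]

For (iii) let $T=\sum_jv_j\mathcal E_j$, with independent standard exponential variables $\mathcal E_j$. By partial fractions, $T$ has the density $\sum_j\pi_jv_j^{-1}e^{-t/v_j}$. Therefore
\[
\sum_jd_jv_j^b=\ell\,\E[T^{b-1}]/\Gamma(b).
\]
If $b\ge1$, use $T\ge2\ell\mathcal E_0$. If $b<1$, use Jensen's inequality and $\E T\le4\ell$. In both cases the right side is $\gtrsim\ell^b$. By (i), replacing $d$ by $c(\beta)$ changes the sum by $o(1)$.
\end{proof}

We fix such an $L$ and apply the change-of-frequency principle to the extrapolated variations:
\[
U_i(\beta)=\sum_{j=0}^Nc_j(\beta)\,v_j^{-\beta}D(2^iv_j)\quad(i=0,1),\qquad G(\beta)=\psi\big(U_1(\beta)/U_0(\beta)\big).
\]
Starting from the pilot $\beta_0$, let $\beta_{s+1}=G(\beta_s)$. Our estimators are
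\[
\hat\alpha_n=\beta_{\lceil\log n\rceil},\qquad\hat S_n=\frac{n^{2\hat\alpha_n}\,U_0(\hat\alpha_n)}{\tau(\hat\alpha_n)(2^{2\hat\alpha_n+1}-1)\sum_jc_j(\hat\alpha_n)v_j^{\hat\alpha_n+1}} .
\]

\begin{proof}[Proof of Theorem \ref{main}(i) for $\gamma<1/2$]
It suffices to treat $\cP_0$. Note that $\sqrt{\ell/n}\asymp r_n(0)$. Let $\beta\in\A$ satisfy $|\beta-\alpha|\le1/\log n$. Then $v_j^{\alpha-\beta}=1+O(|\beta-\alpha|\log\ell)$. By Lemma \ref{weights}(i), (ii) and the Lipschitz property of $\Lambda$,
\[
\sup_{m\ne0}\Big|\sum_jc_j(\beta)v_j^{\alpha-\beta}\Lambda_\alpha(mv_j)\Big|\lesssim n^{-1}+|\beta-\alpha|N\log\ell .
\]
Inserting \eqref{D} into $U_i$ we obtain
\begin{equation}\label{U}
n^{2\alpha}U_i(\beta)=2^{2Hi}\,\tau(2^{2H}-1)S\sum_jc_j(\beta)v_j^{2H-\beta}+R_i(\beta),
\end{equation}
where
\[
|R_i(\beta)|\lesssim\big(n^{-1}+|\beta-\alpha|N\log\ell\big)\sum_{m\ne0}|b_m|+\sum_jv_j^{-\alpha}\big(|\epsilon'(v_j)|+|\epsilon'(2v_j)|\big).
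\]
The last sum does not depend on $\beta$. Its $L^2(\PP)$-norm is $\lesssim n^{-1/2}\sum_jv_j^{a+1/2}\lesssim\ell^a\sqrt{\ell/n}$. By Lemma \ref{weights}(iii), the main term in \eqref{U} is $\gtrsim S\ell^a$. In view of \eqref{bm} and \eqref{psi}, there is a single random variable $Z_n=\OP(1)$ such that, for all these $\beta$,
\[
|G(\beta)-\alpha|\le Z_n\big(\sqrt{\ell/n}+\eta_n|\beta-\alpha|\big),\qquad\eta_n=\ell^{-a}N\log\ell .
\]
Since $a>1/2$, we have $\eta_n\to0$. So the event
\[
\big\{Z_n\eta_n\le1/e,\quad2Z_n\sqrt{\ell/n}\le1/\log n,\quad|\beta_0-\alpha|\le1/\log n\big\}
\]
has probability tending to one uniformly. On this event all iterates stay within $1/\log n$ of $\alpha$, and $|\hat\alpha_n-\alpha|\le2Z_n\sqrt{\ell/n}+1/n$.

Now take $\beta=\hat\alpha_n$ in \eqref{U}. The remainder has relative size $\OP(r_n(0))$. Since $\sum_jv_j^a\lesssim\ell^a$, replacing $\alpha$ by $\hat\alpha_n$ in the main term gives a relative error $\OP(r_n(0)\log\ell)$. Doing so in $n^{2\alpha}$ gives a relative error $\OP(r_n(0)\log n)$. As $S=\OP(1)$, the claim on $\hat S_n$ follows.
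\end{proof}

\section{Application to turbulent cascades}\label{sec5}

In cascade models the energy dissipation is a random measure $M$ without a density. Let $M$ be a locally finite random measure on $\R$. Conditionally on $M$, let $Z$ be a centered Gaussian random measure with $\E[Z(I)Z(I')\,|\,M]=M(I\cap I')$. We consider
\begin{equation}\label{XM}
X_t=\int_{-\infty}^tg(t-s)\,Z(ds).
\end{equation}
For $M(ds)=\sigma_s^2ds$ this is \eqref{X} with $\sigma$ independent of $W$. Closely related models are studied in \cite{BM,CLR}. In addition to (A1) we assume the following.

\medskip\noindent
(A3): The function $g$ is smooth on $(0,\infty)$, and $|g^{(p)}(x)|\le K_px^{\alpha-p}$ for all $p\ge0$ and $x>0$.

\medskip\noindent
(A4): We have $\E[M(ds)]\le K\,ds$ and $\E[M([0,1])^{-1}]\le K$. For all nondegenerate intervals $I,I'\subset J\subset[0,1]$,
\[
\Big\|\frac{M(I')}{M(I)}\Big\|_2\le K\Big(\frac{|I'|}{|J|}\Big)^\kappa\Big(\frac{|J|}{|I|}\Big)^B .
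\]
Here $B\ge1$ and $\kappa\in(\frac12,1]$ are constants, and $\kappa>-2\min\A$.

\medskip
The gamma kernel satisfies (A3). Condition (A4) restricts ratios of masses, and it requires neither stationarity nor scale invariance. The main example is the log-normal cascade.

\begin{prop}
Let $M$ be the Gaussian multiplicative chaos of a field with covariance $\mu\log^+(1/|t-s|)$, where $0<\mu<1$. Then the inequalities in (A4) hold for every $\kappa<1-\mu/2$, with suitable $B$ and $K$.
\end{prop}

\begin{proof}
We use the following facts; see \cite{BM,RV}. The measure $M$ is stationary with $\E[M(ds)]=ds$. The moment $\E[M([0,1])^q]$ is finite for all real $q<2/\mu$. For $0<x\le1$, the family $(M(xI))_{I\subset[0,1]}$ has the law of $(xe^{\Omega_x}M(I))_{I\subset[0,1]}$, where $\Omega_x$ is independent of $M$ and $\E e^{q\Omega_x}=x^{-\mu q(q-1)/2}$.

The factor $xe^{\Omega_x}$ cancels in ratios, so we may take $J=[0,1]$. Choose $q\in(2,2/\mu)$ and $q'$ with $1/q+1/q'=1/2$. By H\"older's inequality,
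\[
\|M(I')/M(I)\|_2\le\|M(I')\|_q\,\|M(I)^{-1}\|_{q'}\le C|I'|^{1-\mu(q-1)/2}\,|I|^{-1-\mu(q'+1)/2}.
\]
It remains to take $q$ close to $2$.
\end{proof}

Near Kolmogorov's value $\alpha=-1/6$ this covers all $\mu<1$. The values reported for turbulence are around $0.2$.

The estimator of Section \ref{sec4} gives most weight to the places where $M$ is large. We therefore normalize locally. The normalization uses the immediate past, which preserves the martingale structure of the error. Fix $\varepsilon\in(0,\frac12)$ and integers $P,\nu\geq1$, and put
\[
k=P+1,\qquad m=\lfloor n^{\varepsilon/(B+4)}\rfloor,\qquad v_*=\lfloor\sqrt m\rfloor .
\]
Let $\varphi\ge0$ be smooth, with support in $[2,4]$ and $\varphi\ge1$ on $[\frac52,\frac72]$. With $b$ running through $0\le b<\lfloor n/(4m)\rfloor$, define
\[
E_b=\sum_{i=(4b+1)m-4}^{(4b+1)m}(\Delta_{i,k}^1X)^2,\qquad V^*(v)=\sum_b\frac1{E_b}\sum_i\varphi\Big(\frac im-4b\Big)(\Delta_{i,k}^vX)^2 .
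\]
The weights vary quickly, and this creates further bias terms. Like the aliasing terms, they are powers of $v$. Let $\mathcal Z_\beta$ be the list of exponents
\[
2\beta+1+r\quad(1\le r<P),\qquad r\quad(0\le r<P),\qquad\beta+r\quad(-P\le r<P),
\]
and let $Q_\beta(y)=\prod_{z\in\mathcal Z_\beta}(y-2^z)^\nu=\sum_jq_j(\beta)y^j$. With the pilot $\beta_0$ from Section \ref{sec4}, we set
\[
\check\alpha_n=\psi\bigg(\frac{\sum_jq_j(\beta_0)V^*(2^{j+1}v_*)}{\sum_jq_j(\beta_0)V^*(2^jv_*)}\bigg).
\]

\begin{theo}\label{multi}
For every $\varepsilon\in(0,\frac12)$ there are $P$ and $\nu$, depending only on $\varepsilon$, $\A$, $\kappa$ and $B$, such that
\[
\check\alpha_n-\alpha=\OP(n^{-1/2+\varepsilon})
\]
uniformly over all models \eqref{XM} that satisfy (A1), (A3) and (A4) with given constants.
\end{theo}

The proof is given in Appendix \ref{appB}.

\begin{rem}
When $K$ and the $K_p$ are large enough, this class contains the models used in Appendix \ref{appA}. So $r_n(0)$ is a lower bound here as well, and the exponent $1/2$ is optimal. We do not determine the subpolynomial factor for this class. Unlike Theorem \ref{main}, Theorem \ref{multi} relies on the conditional Gaussianity of the noise. Both theorems concern rates only, and we make no claim about limit laws or finite sample performance. \qed
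\end{rem}

\appendix

\section{Proof of Theorem \ref{main}(ii)}\label{appA}

Fix an interior point $\alpha$ of $\A$, and fix $\lambda>0$ such that the gamma kernels satisfy (A1). Constants may now depend on $\alpha$ and $\lambda$. Put $\theta=\lambda/n$ and $\xi_*=\theta+|\xi|$. For a sequence $(c_j)_{j\in\Z}$ we call $\sum_jc_je^{-\ii j\xi}$, $|\xi|\le\pi$, its Fourier series. We shall construct two models, with parameters $\alpha$ and $\alpha+\delta$, in which the sequences $(n^HX_{j/n})_j$ are stationary Gaussian and have nearly the same spectral density.

\begin{lem}\label{KL}
Let $f$ and $f(1+h)$ be spectral densities with $f\asymp\xi_*^{-2a}$ and $\sup|h|\le1/2$. Consider $n+1$ consecutive values of the corresponding centered Gaussian sequences. The Kullback--Leibler divergence of the second law from the first is $\lesssim n\int_{-\pi}^\pi h^2$.
\end{lem}

\begin{proof}
Let $\mathcal T\subset L^2(f\,d\xi)$ be spanned by $e^{\ii j\xi}$, $0\le j\le n$, and let $(p_j)$ be an orthonormal basis of $\mathcal T$. Let $x_j$ be the eigenvalues of the compression to $\mathcal T$ of multiplication by $h$. Then $|x_j|\le1/2$, and the divergence equals
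\[
\frac12\sum_j\big(x_j-\log(1+x_j)\big)\le\sum_jx_j^2\le\int h^2\sum_j|p_j|^2f .
\]
It suffices to show that $|p(\xi)|^2f(\xi)\lesssim n\int|p|^2f$ for all $p\in\mathcal T$, since this means $\sum_j|p_j|^2f\lesssim n$.

Let $\phi$ be smooth and compactly supported, with $\phi=1$ on $[-1,1]$. Then $p=p*\mathcal V$ on the circle, where $\mathcal V(t)=\frac1{2\pi}\sum_j\phi(j/n)e^{\ii jt}$ satisfies $|\mathcal V(t)|\lesssim n(1+n|t|)^{-3}$. Since $2a<3$, we also have $f(\xi)\lesssim(1+n|t|)^3f(\xi-t)$. Hence
\[
|p(\xi)|^2f(\xi)\lesssim\int|p(\xi-t)|^2|\mathcal V(t)|f(\xi)\,dt\lesssim n\int|p|^2f.\qedhere
\]
\end{proof}

\begin{lem}\label{moments}
Let $N\ge2$ and $\mathcal Z=\{2\alpha\}\cup\{r,\alpha+r:0\le r<N\}$. For any real numbers $(y_z)_{z\in\mathcal Z}$ there is a polynomial $w$ with $w(0)=w(1)=0$, $\int_0^1u^zw(u)du=y_z$ for all $z\in\mathcal Z$, and $\sup_{[0,1]}|w'|\le N^{CN}\max_z|y_z|$.
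\end{lem}

\begin{proof}
The $2N+1$ points of $\mathcal Z$ lie in $(-1,N)$. Since $0<|\alpha|<1/2$, their distances are bounded below by a constant. Let $\Pi(z)=\prod_{l=1}^{2N+2}(z+l+1)$, and let $q$ be the polynomial of degree at most $2N$ with $q(z)=y_z\Pi(z)$ on $\mathcal Z$. Expand $q(z)/\Pi(z)=\sum_lw_l/(z+l+1)$ and put $w(u)=\sum_lw_lu^l$. This polynomial has the required moments and $w(0)=0$. Also $w(1)=\sum_lw_l=0$, because $q/\Pi=O(z^{-2})$. Lagrange's formula gives $|w_l|\le|q(-l-1)|\le N^{CN}\max_z|y_z|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\delta=c_0\sqrt{\ell/n}$, where $c_0>0$ is a small constant. The number $\ell\in[1,\log^3n]$ will be chosen below. In particular, $\delta\log n\to0$.

\medskip
\emph{Step 1: the first model.} For $\beta\in[\alpha,\alpha+\delta]$ let
\[
F_\beta(t)=\frac{\Gamma(a)^2\ell^{-2(\beta-\alpha)}}{\Gamma(\beta+1)^2}\int_0^\infty x^\beta(x+|t|)^\beta e^{-\theta(2x+|t|)}dx .
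\]
Its Fourier transform is $\hat F_\beta(\xi)=\Gamma(a)^2\ell^{-2(\beta-\alpha)}|\theta+\ii\xi|^{-2\beta-2}$. Model 1 has the kernel $x^{\alpha+\delta}e^{-\lambda x}$ and the constant intermittency
\begin{equation}\label{S1}
\sigma^2=(n/\ell)^{2\delta}\,\Gamma(a)^2/\Gamma(a+\delta)^2=1+(2+o(1))\,\delta\log n .
\end{equation}
The covariance of $(n^HX_{j/n})_j$ is then $F_{\alpha+\delta}(j)$. By Poisson summation, its spectral density is
\[
f(\xi)=\sum_{l\in\Z}\hat F_{\alpha+\delta}(\xi+2\pi l)\asymp\xi_*^{-2a}.
\]
The kernel $x^\alpha e^{-\lambda x}$ with $\sigma=1$ gives the covariance $F_\alpha(j)$. We write $[\,\cdot\,]$ for the increment of a quantity between $\beta=\alpha$ and $\beta=\alpha+\delta$.

If $\gamma\ge1/2$, let $\ell=1$ and let Model 0 be the model with covariance $F_\alpha$. Its spectral density is $f(1+h)$ with $|h|\lesssim\delta(1+|\log\xi_*|)$. So $\sup|h|\to0$ and $n\int h^2\lesssim c_0^2$, and we may go directly to Step 6.

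If $\gamma<1/2$, let $c_1$ and $c_2<1/14$ be small positive constants, and put
\[
N=\Big\lceil\frac{c_1\log n}{\log\log n}\Big\rceil,\qquad R=\lfloor c_2N\rfloor,\qquad\ell=R^3 .
\]

\medskip
\emph{Step 2: reduction to damped powers.} Let
\[
\tilde F_\beta(t)=-A_\beta|t|^{2\beta+1}e^{-\theta|t|},\qquad A_\beta=\frac{\Gamma(a)^2\ell^{-2(\beta-\alpha)}}{2\Gamma(2\beta+2)\cos\pi\beta}.
\]
With $\vartheta=\arg(\theta+\ii\xi)$, the Fourier transform of $F_\beta-\tilde F_\beta$ is
\[
\hat F_\beta(\xi)\Big(1-\frac{\cos((2\beta+2)\vartheta)}{\cos((\beta+1)\pi)}\Big).
\]
The bracket and its $\beta$-derivative are $O(\pi/2-|\vartheta|)=O(\theta/\xi_*)$. Differentiating in $\beta$ and applying Poisson summation, we find that $[F_\beta-\tilde F_\beta](j)$ has the Fourier series $fh_1$, with $|h_1|\lesssim\delta\log n\cdot\theta/\xi_*$. Consequently,
\begin{equation}\label{h1}
\sup|h_1|\to0,\qquad n\int h_1^2\lesssim\delta^2\log^2n\to0 .
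\end{equation}

\medskip
\emph{Step 3: polynomial approximation.} Let $T_R$ be the Chebyshev polynomial of degree $R$, and put
\[
J(x)=\frac{1-T_R(1-2x)}{2R^2x},\qquad\omega(x)=J(Rx/4)^6\prod_{l=1}^R(1-lx).
\]
Thus $J(\sin^2\phi)=(\sin R\phi/(R\sin\phi))^2$ is a normalized Fej\'er kernel. The polynomial $\omega$ has degree at most $7R$, all its zeros are positive, and $\omega(0)=1$. Hence $\omega(-s)\ge1$ for $s\ge0$.

For $t\ge2R/3$ put $y=t/\ell$ and $\rho(t)=\frac t4\min(1,\sqrt y)$. We claim that
\begin{equation}\label{omega}
|\omega(1/z)|\lesssim\min(1,y)^6\qquad\text{for complex }z\text{ with }|z-t|\le\rho(t).
\end{equation}
In this disc $\operatorname{Re}z\ge R/2$, so $|1-l/z|\le1$ for $l\le R$, and $|R/(4z)|\le1/2$. The function $\phi(z)=\arcsin\sqrt{R/(4z)}$ is analytic there and real at $t$. It satisfies $R|\phi|\asymp R|\sin\phi|\asymp y^{-1/2}$ and $R|\phi'|\lesssim y^{-1/2}/t$. Therefore $R|\operatorname{Im}\phi|\lesssim1$ and $|\sin R\phi|\lesssim\min(1,y^{-1/2})$, which proves \eqref{omega}.

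Let $b=2\beta+1-\alpha\in(0,2)$. For $\operatorname{Re}x>0$ we have $x^{-b}=C_b\int_0^\infty s^{1-b}(x+s)^{-2}ds$, where $C_b=1/(\Gamma(b)\Gamma(2-b))$. Split $x^{-b}=p_\beta(x)+e_\beta(x)$ with
\begin{align*}
p_\beta(x)&=C_b\int_0^\infty s^{1-b}\Big(\frac{1-\omega(x)/\omega(-s)}{x+s}\Big)^2ds,\\
e_\beta(x)&=C_b\int_0^\infty\frac{s^{1-b}}{(x+s)^2}\Big(\frac{2\omega(x)}{\omega(-s)}-\frac{\omega(x)^2}{\omega(-s)^2}\Big)ds .
\end{align*}
The fraction in $p_\beta$ is a polynomial in $x$. It is bounded by $R^{CR}/(1+s)$ for $|x|\le1$, because $|\omega|\le R^{CR}$ on $|x|\le3$ (for $s\le2$ use the maximum principle). Differentiating in $\beta$ and using Cauchy's inequalities, we get
\begin{equation}\label{coef}
p(x):=-[A_\beta p_\beta(x)]=\sum_{r=0}^{14R}\mathsf p_rx^r,\qquad|\mathsf p_r|\le\delta R^{CR}.
\end{equation}
Put $E(z)=-z^\alpha e^{-\theta z}[A_\beta e_\beta(1/z)]$. Define $E_j=E(|j|)$ for $j\ne0$, and $E_0=0$. Since $j^{2\beta+1}=j^\alpha(1/j)^{-b}$ for $j\geq1$,
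\begin{equation}\label{split}
[\tilde F_\beta](j)=e^{-\theta|j|}|j|^\alpha p(1/|j|)1_{\{j\ne0\}}+E_j,\qquad j\in\Z .
\end{equation}
Note that $E_j=0$ for $|j|\le R$, because $\omega(1/l)=0$ for $l=1,\dots,R$.

\medskip
\emph{Step 4: the residual $(E_j)$ is statistically small.} Let $z$ lie in the disc of \eqref{omega}. Then $|1/z+s|\gtrsim1/t+s$. Also, $A_\beta C_bs^{1-b}$ equals $s^{1-a}(\ell s)^{-2(\beta-\alpha)}$ times a smooth function of $\beta$. Differentiation in $\beta$ and \eqref{omega} give
\[
|E(z)|\lesssim\delta\,t^{2H}(1+|\log y|)\min(1,y)^6\,e^{-\theta t/2}.
\]
Here we used $\operatorname{Re}z\ge3t/4$ and $\max(1,y)^{2\delta}e^{-\theta t/4}\lesssim1$. Cauchy's inequalities on the disc of radius $\rho(t)$ yield, for $0\le q\le4$,
\[
|E^{(q)}(t)|\lesssim\begin{cases}\delta\,\ell^{2H-q}, & 2R/3\le t\le\ell,\\ \delta\,t^{2H-q}(1+\log y)e^{-\theta t/2}, & t\ge\ell .\end{cases}
\]
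These bounds carry over to the $q$-th differences of $(E_j)$. Indeed, such a difference either vanishes or involves only indices with $|j|>R-4\geq 2R/3$.

Use a smooth dyadic partition of unity to split $(E_j)$ into a piece supported in $|j|\le2T$ with $T=\ell$, and pieces supported in $T/2\le|j|\le2T$ with $T=2\ell,4\ell,\dots$. Estimate each piece both directly and after four summations by parts. Since $e^{-\theta T/4}(1+T|\xi|)^{-4}\lesssim(1+T\xi_*)^{-4}$, the Fourier series $fh_2$ of $(E_j)$ satisfies
\[
|fh_2|\lesssim\delta\sum_{T=\ell,2\ell,\dots}\frac{T^{2a}\,(1+\log(T/\ell))}{(1+T\xi_*)^4}.
\]
As $0<2a<3$, this gives $|h_2|\lesssim\delta(1+|\log(\ell\xi_*)|)/(1+\ell\xi_*)$. Hence
\begin{equation}\label{h2}
\sup|h_2|\lesssim\delta\log n\to0,\qquad n\int h_2^2\lesssim n\delta^2/\ell=c_0^2 .
\end{equation}

\medskip
\emph{Step 5: an intermittency that produces the polynomial part.} Let $\eta=\frac12n^{-5/N}$. Apply Lemma \ref{moments}, rescale to $[0,\eta]$ and extend by zero. This gives a Lipschitz function $w_0$ with support in $[0,\eta]$ such that, for $0\le r<N$,
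\begin{equation}\label{mom}
\int u^rw_0=0,\qquad\int u^{2\alpha}w_0=0,\qquad\binom\alpha r\int u^{\alpha+r}w_0=\mathsf p_r,
\end{equation}
where $\mathsf p_r=0$ for $r>14R$. By \eqref{coef}, its Lipschitz constant is at most
\[
\delta N^{CN}\eta^{-14R-3}=\delta\,n^{Cc_1+70c_2+o(1)},
\]
and $C$ does not depend on $c_1,c_2$. Choose $c_1,c_2$ so that $Cc_1+70c_2<1/2-\gamma$. The Lipschitz constant is then $o(n^{-\gamma})$.

Let $w$ be the $1$-periodic function equal to $e^{2\theta u}w_0(u)$ on $[0,1]$. Model 0 has the kernel $x^\alpha e^{-\lambda x}$ and
\[
\sigma_s^2=1+w(-ns).
\]
We have $\sup|w|\to0$ and $|\sigma_t^2-\sigma_s^2|\le o(n^{-\gamma})\min(1,n|t-s|)\le o(1)|t-s|^\gamma$. So Model 0 belongs to $\cP_\gamma$. Since $\int w_0=0$, it has $S=1+O(\theta)$. For $j\ge0$ the covariance of $(n^HX_{j/n})_j$ is
\[
F_\alpha(j)+e^{-\theta j}\sum_{l\ge0}e^{-2\theta l}\int_0^\eta w_0(u)(l+u)^\alpha(l+j+u)^\alpha du .
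\]
We evaluate the integrals by \eqref{mom}.
\begin{itemize}
\item If $l=j=0$, the integral vanishes.
\item If $l=0$ and $j\ge1$, the binomial series of $(j+u)^\alpha$ shows that it equals $j^\alpha p(1/j)+O(j^\alpha\eta^N)$.
\item If $l\ge1$, the function $(l+u)^\alpha(l+j+u)^\alpha$ is analytic and $O(l+j)$ on $|u|\le1/2$. The integral is therefore $O((l+j)(2\eta)^N)$.
\end{itemize}
With their exponential factors, the errors sum over $l$ and $j$ to $O(\theta^{-3}(2\eta)^N)=O(n^{-2})$. By \eqref{split}, the covariance of Model 1 minus that of Model 0 is thus $[F_\beta-\tilde F_\beta](j)+E_j$, up to a sequence of $\ell^1$-norm $O(n^{-2})$. Since $f\gtrsim1$, Model 0 has the spectral density $f(1+h)$ with $h=-h_1-h_2+O(n^{-2})$. By \eqref{h1} and \eqref{h2}, we have $\sup|h|\to0$ and $n\int h^2\lesssim c_0^2+o(1)$.

\medskip
\emph{Step 6: conclusion.} In both cases Lemma \ref{KL} shows that, for small $c_0$, the divergence between the two laws of the observations is eventually at most $1/2$. By Pinsker's inequality their total variation distance is at most $1/2$. Hence every test errs with probability at least $1/4$ under one of the two models. The smoothness parameters differ by $\delta\asymp r_n(\gamma)$. By \eqref{S1}, the values of $S$ differ by $(2+o(1))\delta\log n$. Both assertions follow by considering the test that selects the value nearer to $T_n$.
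\end{proof}

\section{Proof of Theorem \ref{multi}}\label{appB}

Let $I,I'\subset J\subset[0,1]$ be intervals and $t\in I'$. Split $I'$ according to the dyadic size of $t-s$. Since $2\alpha+\kappa>0$, condition (A4) gives
\begin{equation}\label{sing}
\Big\|\frac1{M(I)}\int_{I'}(t-s)_+^{2\alpha}M(ds)\Big\|_2\lesssim|I'|^{2\alpha}\Big(\frac{|I'|}{|J|}\Big)^\kappa\Big(\frac{|J|}{|I|}\Big)^B .
\end{equation}
We also use repeatedly that $\E\int|f|\,dM\le K\|f\|_{L^1}$ for deterministic $f$. Write $S=M([0,1])$.

\begin{lem}\label{pilot}
There is $c>0$, depending only on $\A$ and $\kappa$, such that $\beta_0-\alpha=\OP(n^{-c})$.
\end{lem}

\begin{proof}
Here the differences have order $2$. Let $v\in\{\lfloor\sqrt n\rfloor,2\lfloor\sqrt n\rfloor\}$, $\delta=v/n$ and $\delta'=\delta^{1-\eta}$, with $\eta>0$ small. For $n\delta'\le i\le n$ put
\[
f_i=g_i^01_{[i/n-\delta',\,i/n]},\qquad Y_i=\int f_i\,dZ,\qquad\rho_i=\int f_i^2dM .
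\]
By \eqref{kernel} and the decay of $h_1$, we have $\|g_i-f_i\|_{L^2}^2\lesssim\delta^{2H}(\delta+\delta^{2\eta})$. Only $O(n\delta')$ indices have been omitted, so $\E|V(v)-\sum_iY_i^2|\lesssim n^{1-c}\delta^{2H}$.

The same tail bound, the last step of the proof of Lemma \ref{fold}, and Lemma \ref{alias}(i) give $\|\sum_if_i^2-\tau n\delta^{2H}1_{[0,1]}\|_{L^1}\lesssim n^{1-c}\delta^{2H}$. Hence $\E|\sum_i\rho_i-\tau n\delta^{2H}S|\lesssim n^{1-c}\delta^{2H}$.

Given $M$, the $Y_i$ are Gaussian with variances $\rho_i$, and $Y_i,Y_j$ are independent if $|i-j|>n\delta'$. So $\operatorname{var}(\sum_iY_i^2\,|\,M)\lesssim n\delta'\sum_i\rho_i^2$. By \eqref{sing} with $I=J=[0,1]$ we have $\|\rho_i/S\|_2\lesssim(\delta')^{2\alpha+\kappa}$. Therefore
\[
\Big\|\frac{\sum_i(Y_i^2-\rho_i)}{n\delta^{2H}S}\Big\|_2^2\lesssim\delta^{2\kappa-1-\eta(1+4\alpha+2\kappa)}.
\]
The exponent is positive for small $\eta$. We conclude that $V(v)=\tau n\delta^{2H}S(1+\OP(n^{-c}))$, and \eqref{psi} finishes the proof.
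\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
Choose $P$ so large that
\begin{equation}\label{P}
n^{B+3}m^{2-P/2}\to0 .
\end{equation}
From now on the differences have order $k=P+1$. The frequency $v$ is one of the finitely many numbers $2^jv_*$, so $v\asymp\sqrt m$. Implied constants may depend on $P$ and $\nu$, but the exponents displayed below do not depend on $\nu$. Let $J_b=[4bm/n,4(b+1)m/n]$ and $t_b=(4b+1)m/n$. Let $\mathcal G_t$ be generated by $M$ and the restriction of $Z$ to $(-\infty,t]$.

\medskip
\emph{Step 1: the weights.} Given $\mathcal G_{(i-1)/n}$, the variable $\Delta_{i,k}^1X$ is Gaussian with variance $\int_{(i-1)/n}^{i/n}g(i/n-s)^2M(ds)$. By (A1) this variance is $\gtrsim n^{-2\alpha}M(I_i)$, where $I_i=[\frac{i-1}n,\frac{i-1/2}n]$. Let $\rho$ be the smallest of the five variances that belong to $E_b$.

A Gaussian variable $\mathcal N$ with arbitrary mean and variance at least $\rho$ satisfies $\E e^{-t\mathcal N^2}\le(1+2t\rho)^{-1/2}$. By successive conditioning,
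\[
\E[E_b^{-2}\,|\,M]=\int_0^\infty t\,\E[e^{-tE_b}\,|\,M]\,dt\le\int_0^\infty t(1+2t\rho)^{-5/2}dt\lesssim\rho^{-2}.
\]
So $\|Y/E_b\|_2\lesssim n^{2\alpha}\sum_i\|Y/M(I_i)\|_2$ for every $M$-measurable $Y$, where the sum runs over the five indices. By \eqref{sing},
\begin{equation}\label{local}
\Big\|\frac1{E_b}\int_{J_b}(t-s)_+^{2\alpha}M(ds)\Big\|_2\lesssim m^{2\alpha+B}\le m^{B+1},\qquad t\in J_b .
\end{equation}
Taking $Y=S$ and using (A4) with $J=[0,1]$ gives $\|S/E_b\|_2\lesssim n^{B+1}$. Hence
\begin{equation}\label{crude}
\max_bE_b^{-1}=\OP(n^{B+2}).
\end{equation}

\medskip
\emph{Step 2: the stochastic error.} Let $i$ satisfy $\varphi(i/m-4b)\ne0$. For $s\le t_b$ we have $i/n-s\ge m/n$. By (A3), both $|g_i(s)|$ and $|g_i^0(s)|$ are then $\lesssim(v/n)^k(i/n-s)^{\alpha-k}$, so
\begin{equation}\label{far}
\int_{-\infty}^{t_b}\big(g_i^2+(g_i^0)^2\big)ds\lesssim(v/m)^{2k}\lesssim m^{-k}.
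\end{equation}
Put $Y_i=\int_{t_b}^\infty g_i\,dZ$ and $\rho_i=\int_{t_b}^\infty g_i^2dM$. By \eqref{P}, \eqref{crude} and \eqref{far}, replacing $\Delta_{i,k}^vX$ by $Y_i$ changes $V^*(v)$ by $\OP(n^{B+3}m^{-k/2})=\OP(1)$.

The weight $E_b$ is $\mathcal G_{t_b}$-measurable. The variables
\[
\frac1{E_b}\sum_i\varphi\Big(\frac im-4b\Big)(Y_i^2-\rho_i)
\]
are therefore martingale differences in $b$. By conditional Gaussianity and \eqref{local}, their $L^2(\PP)$-norms are $\lesssim\sum_i\|\rho_i/E_b\|_2\lesssim m^{B+2}$. Their sum is thus $\OP(\sqrt n\,m^{B+2})$.

On $J_b$, condition (A1) gives
\[
|g_i(s)^2-g_i^0(s)^2|\lesssim\sqrt{m/n}\,\sum_{q=0}^k\Big(\frac{i-qv}n-s\Big)_+^{2\alpha}.
\]
By \eqref{local}, replacing $g_i$ by $g_i^0$ in all the $\rho_i$ costs another $\OP(\sqrt n\,m^{B+2})$. By \eqref{far} we may then extend the integrals to $\R$ at the cost $\OP(1)$. With $\Psi_b(x)=\sum_i\varphi(i/m-4b)h_v(i-x)^2$, we have shown that
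\[
V^*(v)=n^{-2\alpha}\sum_b\frac1{E_b}\int\Psi_b(ns)M(ds)+\OP(\sqrt n\,m^{B+2}).
\]

\medskip
\emph{Step 3: expansion in powers of $v$.} Write $x=j-u$ with $j\in\Z$ and $u\in(0,1)$, and put $i=j+l$. Taylor's formula for $\varphi$ at $x/m-4b$ gives
\[
\Psi_b(x)=\sum_{r<P}\frac{\varphi^{(r)}(x/m-4b)}{r!\,m^r}\,\Phi_{v,r}(u)+\text{remainder}.
\]
For each $l$, the Taylor remainder is $O((l+u)^Pm^{-P})$, and it vanishes for all but $O(m)$ values of $j$. So the remainder above has $L^1(dx)$-norm $\lesssim m^{1-P}\int x^Ph_v(x)^2dx\lesssim m^{2-P/2}$. Now insert Lemma \ref{alias}(ii), which adds an error of $L^1(dx)$-norm $\lesssim mv^{-P}$. By \eqref{P} and \eqref{crude}, both errors contribute $\OP(1)$ to $V^*(v)$. Therefore
\begin{equation}\label{Vstar}
V^*(v)=A\,v^{2H}+\sum_{z\in\mathcal Z_\alpha}B_z\,v^z+\OP(\sqrt n\,m^{B+2}).
\end{equation}
The random coefficients do not depend on $v$. By \eqref{crude} we have $B_z=\OP(n^{B+3})$, and
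\[
A=\tau_0\,n^{-2\alpha}\sum_b\frac1{E_b}\int\varphi\Big(\frac{ns}m-4b\Big)M(ds).
\]

\medskip
\emph{Step 4: the signal.} Let $I_b'=[(4b+\frac52)m/n,(4b+\frac72)m/n]$ and $\Xi_b=n^{2\alpha}E_b/M(I_b')$. Then $A\ge\tau_0\sum_b\Xi_b^{-1}$. Split each increment in $E_b$ into its integral over $J_b$ and its integral over the earlier times.

The first parts contribute to $\Xi_b$ a term with mean $\lesssim m^{2\alpha}\le m$, by \eqref{sing} and $|I_b'|=|J_b|/4$. As in \eqref{far}, the squares of the second parts have mean $\lesssim m^{-k}$. As in \eqref{crude}, $\max_bn^{2\alpha}/M(I_b')=\OP(n^{B+2})$. So the second parts contribute $\OP(1)$ to $\sum_b\Xi_b$.

The average of the $\Xi_b$ is therefore $\OP(m)$. There are $\lfloor n/(4m)\rfloor$ blocks, and the inequality between the harmonic and arithmetic means yields
\begin{equation}\label{signal}
A^{-1}=\OP(m^2/n).
\end{equation}

\medskip
\emph{Step 5: filtering.} The coefficients $q_j(\beta)$ are bounded on $\A$. By \eqref{Vstar}, for $i=0,1$,
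\[
\sum_jq_j(\beta_0)V^*(2^{i+j}v_*)=A(2^iv_*)^{2H}Q_{\beta_0}(2^{2H})+\sum_{z\in\mathcal Z_\alpha}B_z(2^iv_*)^zQ_{\beta_0}(2^z)+\OP(\sqrt n\,m^{B+2}).
\]
For $z\in\mathcal Z_\alpha$, Lemma \ref{pilot} gives $|Q_{\beta_0}(2^z)|\lesssim|\beta_0-\alpha|^\nu=\OP(n^{-c\nu})$. Choose $\nu$ so that $n^{B+3-c\nu}m^P\to0$. The sum over $z$ is then $\OP(1)$.

Since $\A$ is a compact subset of $(-\frac12,0)\cup(0,\frac12)$, the distance from $2H$ to $\mathcal Z_\alpha$ is bounded below. Hence $Q_{\beta_0}(2^{2H})^{-1}=\OP(1)$. By \eqref{signal} and \eqref{psi},
\[
\check\alpha_n-\alpha=\OP\big(m^{B+4}n^{-1/2}\big)=\OP(n^{-1/2+\varepsilon}).\qedhere
\]
\end{proof}

\end{document}
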